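\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The orders of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of magnitude of the counting function of the integers
that occur as the number of automorphisms of a finite group.  We also
describe the groups that lie behind a typical such integer.
\end{abstract}
\maketitle

\section{Introduction}

Every positive integer is the order of a group, but it has long been known
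that not every positive integer is the order of an automorphism group.
No finite group has exactly $3$ automorphisms, for instance, and none has
exactly $14$.  Which numbers do occur?

For a finite group $G$ write $a(G)=|\Aut G|$, and let
\[
\Ac=\{a(G):G\hbox{ a finite group}\}.
\]
Ledermann and Neumann \cite{LN} showed in 1956 that for a given $n$, the
equation $a(G)=n$ has only finitely many solutions $G$.  Later work on
$\Ac$ has mostly dealt with numbers $n$ of a prescribed shape.
Thus, Flannery and MacHale \cite{FM}, MacHale \cite{M}, and Curran \cite{C}
considered numbers with few prime factors, with the outcome that
$p^j\notin\Ac$ when $p$ is an odd prime and $1\le j\le5$.  Hegarty and
MacHale \cite{HM} proved that the least odd member of $\Ac$ after $1$ is
$3^7$.  Here we ask how many members $\Ac$ has up to $x$.  We have not
seen an answer in the literature, even to the question of whether $\Ac$
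has asymptotic density $0$.

For cyclic groups this is a classical problem.  The cyclic group $C_m$ has
$\varphi(m)$ automorphisms, so $\Ac$ contains the set $\Vc$ of totients,
the values of Euler's function.  Let $A(x),V(x)$ count the members of
$\Ac,\Vc$ that are at most $x$.  Erd\H os \cite{E} proved that
$V(x)=x/(\log x)^{1+o(1)}$.  After work of several authors, notably Maier
and Pomerance \cite{MP}, Ford \cite[Theorem 1]{F} found the true order:
\begin{equation}
\label{eq:ford}
V(x)\asymp\frac x{\log x}\,e^{g(\log\log\log x)},
\end{equation}
where
\[
g(t)=C(t-\log t)^2+Dt-(D+\tfrac12-2C)\log t,
\]
with $C=0.8178\dots$ and $D=2.1769\dots$.

One might expect that admitting all finite groups would give a much larger
set.  We prove that it changes the count by only a bounded factor:
\[
A(x)\asymp V(x).
\]
The noncyclic groups do leave a trace, since a positive proportion of the
members of $\Ac$ are not totients.  We show that for most $n\in\Ac$, every
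group with $n$ automorphisms is the direct product of a cyclic group and a
group of bounded order.  We do not obtain an asymptotic formula for $A(x)$,
but we do obtain one for the members of $\Ac$ that are not multiples of $4$.

Say that a finite group is {\it reduced} if none of its Sylow subgroups is
both central and of prime order, and let
\[
\Rc=\{a(H):H\hbox{ reduced}\}.
\]
The trivial group is reduced, so $1\in\Rc$.  The main step is to prove that
the counting function $R(x)$ of $\Rc$ is $x^{1/2+o(1)}$.  As in the papers
of Dornhoff \cite{D} and Erd\H os and P\'alfy \cite{EP} on other sets of
group orders, we look at the primes that divide the order just once.

All groups are finite, and $p,q,r$ always denote primes.  We write $Z(G)$
for the center of $G$, $\Phi(G)$ for its Frattini subgroup, and $O_p(G)$
for its largest normal $p$-subgroup.  The standard group theory that we use
can be found in \cite{I}.  We also need two consequences of the
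classification of the finite simple groups; these are stated in
Section~\ref{sec:R}.

\section{Reduced groups}

We begin by separating off the part of $a(G)$ that comes from Euler's
function.

\begin{proposition}
\label{prop:split}
Every group $G$ is isomorphic to $H\times C_m$, where $H$ is reduced and
$m$ is squarefree and coprime to $|H|$.  We then have
$a(G)=a(H)\varphi(m)$.  Further, every prime factor of $|H|$ divides $a(H)$.
\end{proposition}
\begin{remark}
The last assertion is essentially the theorem of Herstein and Adney
\cite{HA} that $p^2\mid|G|$ implies $p\mid a(G)$.
\end{remark}
\begin{proof}
The central Sylow subgroups of prime order generate a central Hall subgroup
$C_m$ of $G$, with $m$ squarefree.  By the Schur--Zassenhaus theorem it has
a complement $H$, so that $G=H\times C_m$.  A nontrivial Sylow subgroup of
$H$ is a Sylow subgroup of $G$, and $Z(H)\le Z(G)$, so $H$ is reduced.
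The two factors have coprime orders, whence $a(G)=a(H)\varphi(m)$.

Now let $p\mid|H|$.  If $p\mid|H/Z(H)|$, there is an inner automorphism of
order $p$.  If not, the Sylow $p$-subgroup $P$ of $H$ is central, and so is
a direct factor.  Since $H$ is reduced, $|P|\ge p^2$.  Thus, $P$ has a
direct factor that is either $C_p\times C_p$ or cyclic of order at least
$p^2$, and each of these has an automorphism of order $p$.
\end{proof}

For a group $G$, let $b(G)$ be the product of the primes $p\mid|G|$ for
which the Sylow $p$-subgroup of $G$ is normal and abelian.  Let $w(G)$ be
the product of the orders of the nonabelian composition factors of
$\Aut G$, taken with multiplicity.

\begin{lemma}
\label{lem:power}
For every group $G$ we have $w(G)\varphi(b(G))\mid a(G)$.
\end{lemma}
\begin{proof}
Let $N$ be the product of the normal abelian Sylow subgroups of $G$, and
let $e$ be its exponent, so that $b(G)\mid e$.  Then $N$ is an abelian,
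characteristic Hall subgroup, and it has a complement $K$.  If
$\gcd(j,e)=1$, the map $yk\mapsto y^jk$, where $y\in N$ and $k\in K$, is an
automorphism of $G$.  So the image of $\Aut G$ in $\Aut N$ contains the
invertible power maps, and these form a central subgroup of order
$\varphi(e)$.  By the Jordan--H\"older theorem, $\varphi(e)$ divides the
product of the orders of the abelian composition factors of $\Aut G$, which
is $a(G)/w(G)$.  Finally, $\varphi(b(G))\mid\varphi(e)$.
\end{proof}

\begin{lemma}
\label{lem:normal}
Suppose that $q>3$, that $q\,\|\,a(G)$, and that the Sylow $q$-subgroup $Q$
of $\Aut G$ is normal.  Then either $q\mid b(G)$, or $q\mid p-1$ for some
prime $p\mid|G|$.
\end{lemma}
\begin{proof}
Let $I\cong G/Z(G)$ be the group of inner automorphisms.  First suppose
that $Q\le I$.  The preimage of $Q$ in $G$ is normal, has index coprime to
$q$, and is abelian, being cyclic modulo $Z(G)$.  Its Sylow $q$-subgroup is
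thus a normal abelian Sylow subgroup of $G$, and $q\mid b(G)$.

So we may assume that $Q\cap I=1$.  As $Q$ is the only subgroup of order
$q$ in $\Aut G$, we have $q\nmid|I|$.  If $q\mid|G|$, then the Sylow
$q$-subgroup of $G$ is central, and again $q\mid b(G)$.

We are left with the case $q\nmid|G|$.  Let $\alpha$ generate $Q$.  The
normal subgroups $Q$ and $I$ meet trivially, so they commute.  This says
that $\theta(y):=y^{-1}\alpha(y)$ lies in $Z(G)$ for all $y\in G$, and it
follows that $\theta$ is a homomorphism.  Let $B$ be its image and $K$ its
kernel.  Then $B\ne1$, $\alpha(B)=B$, and $K$ is the set of fixed points of
$\alpha$.  If $z=\theta(y)$ lies in $K$, then $y=\alpha^q(y)=yz^q$, so that
$z=1$.  Hence $B\cap K=1$, and since $|B||K|=|G|$, we have $G=B\times K$.

We may now view $\Aut B$ as a subgroup of $\Aut G$ acting trivially on $K$.
It contains $Q$, so $Q$ is normal in $\Aut B$.  Take a prime $p\mid|B|$,
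let $p^e$ be the exponent of the Sylow $p$-subgroup of $B$, and let $U$ be
the group of $p^{e-1}$th powers in this Sylow subgroup.  Then $U$ is
characteristic in $B$ and $U\cong C_p^{\,j}$, where $j\ge1$ is the number
of factors $C_{p^e}$ in the primary decomposition of $B$.  The restriction
map $\Aut B\to\GL_j(p)$ is onto, since every matrix invertible modulo $p$
lifts to one invertible modulo $p^e$.  Also $\alpha$ acts nontrivially on
$U$, since $U\cap K=1$.  Thus, $\GL_j(p)$ has a normal subgroup of order
$q$.

The orders of $\GL_2(2)$ and $\GL_2(3)$ have no prime factor above $3$.
In the other cases with $j\ge2$, a noncentral normal subgroup contains
$\SL_j(p)$, and so does not have prime order.  Our subgroup therefore
consists of scalars, and $q\mid p-1$.
\end{proof}

These lemmas already settle the equation $a(G)=n$ when $n$ has a large
prime factor, in terms of the same equation for smaller numbers.

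\begin{theorem}
\label{thm:kq}
Let $k$ be a positive integer and let $q>\max\{3,k+1\}$ be prime.  Then
$a(G)=kq$ if and only if $G\cong K\times C_r$, where $r=tq+1$ is prime,
$t\mid k$, and $a(K)=k/t$.
\end{theorem}
\begin{remark}
For example, $14,26,34,38,62$, and $68$ are not in $\Ac$.
\end{remark}
\begin{proof}
Suppose that $a(G)=kq$, and write $G=H\times C_m$ as in
Proposition~\ref{prop:split}.  We claim that $q\nmid a(H)$.  Otherwise,
$\Aut H$ has a normal subgroup of order $q$, by Sylow's theorem, and
Lemma~\ref{lem:normal} applies to $H$.  If $q\mid b(H)$, then
Lemma~\ref{lem:power} gives $q-1\mid k$, which is impossible.  If
$q\mid p-1$ with $p\mid|H|$, then $p>q$ and $p\mid a(H)\mid kq$, which is
also impossible.  So $q\mid\varphi(m)$, and $m$ has a prime factor
$r=tq+1$.  Take $K=H\times C_{m/r}$; then $a(K)tq=kq$.

Conversely, if $a(K)=k/t$, then Proposition~\ref{prop:split} shows that
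each prime factor of $|K|$ is at most $k+1$.  Thus, $r\nmid|K|$ and
$a(K\times C_r)=kq$.
\end{proof}

\section{$\Rc$ is about as thin as the squares}
\label{sec:R}

Our plan is to show that a member of $\Rc$ is nearly determined by data of
about half its length.  We need a little more notation.

For a positive integer $k$, let $\Pc(k)$ be the smallest set of primes
which contains the prime factors of $k$ and which, along with any prime
$p$, contains the prime factors of $p-1$.  The first part of the next lemma
is the familiar bound for the size of a Pratt tree \cite{P}, and the second
is an instance of Rankin's method.

\begin{lemma}
\label{lem:pratt}
We have $\#\Pc(k)\le3\log k$.  Further, if $c>0$ is fixed, the number of
integers up to $x$ whose prime factors all lie in a given set of at most
$c\log x$ primes is at most $x^{o(1)}$ as $x\to\infty$, uniformly in the
set.
\end{lemma}
\begin{proof}
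For the first assertion it is enough to show that
$\#\Pc(p)\le2\log p/\log2-1$.  This holds for $p=2,3$.  If $p\ge5$, then
$p-1$ is a product of $j\ge2$ primes, and by induction
\[
\#\Pc(p)\le1+2\log(p-1)/\log2-j\le2\log p/\log 2-1.
\]
For the second, fix $0<\epsilon<1$.  The count is at most
$x^\epsilon\prod_p(1-p^{-\epsilon})^{-1}$, with $p$ running over the given
set.  The $i$th smallest of these primes exceeds $i$, so the product is
$\exp(O_{c,\epsilon}((\log x)^{1-\epsilon}))=x^{o(1)}$.
\end{proof}

For a positive integer $v$, let $\Mc(v)$ be the set of products
$(d_1-1)\cdots(d_j-1)$, where $v=d_1\cdots d_j$ is a factorization into
prime powers $d_i>1$, not necessarily coprime.  (So $\Mc(1)=\{1\}$.)
Each member of $\Mc(v)$ is at most $v$.  Up to order, the factorizations
correspond to the abelian groups of order $v$, and it is well known that
there are $O_\epsilon(v^\epsilon)$ of these.  Thus, for each $\epsilon>0$,
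\begin{equation}
\label{eq:M}
\#\Mc(v)\ll_\epsilon v^\epsilon.
\end{equation}

From the classification of the finite simple groups (see the tables in
\cite{At}) we take two facts.  There are $O(y^{1/3})$ nonabelian simple
groups $T$ of order at most $y$, and each has $|\Out T|=O(\log|T|)$.
Let $\Wc$ be the set of all products of orders of nonabelian simple groups,
including the empty product.  By the first fact,
\begin{equation}
\label{eq:W}
\sum_{w\in\Wc}w^{-1/2}\le\prod_T\big(1-|T|^{-1/2}\big)^{-1}<\infty.
\end{equation}
By the second, we may fix a number $c_0\ge3$ with
$|\Out T|\le c_0\log|T|$ for all $T$.

\begin{proposition}
\label{prop:data}
Let $x\ge3$ and let $s\in\Rc$ with $s\le x$.  There are positive integers
$w,f,u,v,M_1,M_2$ such that
\begin{enumerate}
\item[(i)] $w\in\Wc$ and $wf\varphi(f)u^2\mid s$;
\item[(ii)] $v\mid s$, and each prime factor of $v$ is in $\Pc(wfu)$;
\item[(iii)] $M_1,M_2\in\Mc(v)$;
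\item[(iv)] each prime factor of $s$ that exceeds $c_0\log x$ is in
$\Pc(wfuM_1M_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Say $s=a(H)$ with $H$ reduced, and put $\Gamma=\Aut H$, $w=w(H)$, and
$b=b(H)$.  Let
\[
f=\prod_{p\mid b,\ p\,\nmid\,w\varphi(b)}p,\qquad
u=\prod_{p^2\mid s,\ p\,\nmid\,wb\varphi(b)}p.
\]
The three numbers $w\varphi(b)$, $f$, $u^2$ are pairwise coprime.  Each
divides $s$: the first by Lemma~\ref{lem:power}, the second by
Proposition~\ref{prop:split}, and the third by definition.  Since
$\varphi(f)\mid\varphi(b)$, we have (i).

A prime $p\mid b$ either divides $wf$ or divides $p'-1$ for a larger prime
$p'\mid b$.  Working down from the largest prime factor of $b$, we see that
all prime factors of $b$, and hence all those of $\varphi(b)$, lie in
$\Pc(wf)$.  Therefore,
\begin{equation}
\label{eq:known}
p\in\Pc(wfu)\quad\hbox{whenever $p\mid wb$ or $p^2\mid s$.}
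\end{equation}
For each prime $p$ with $p^2\mid s$, let
$U_p=O_p(\Gamma)/\Phi(O_p(\Gamma))$.  This is a vector space over
$\mathbb F_p$, possibly zero, on which $\Gamma$ acts by conjugation.  Let
$v$ be the product of the numbers $|U_p|$.  Then (ii) follows from
\eqref{eq:known}.

Let $\pi$ be the set of primes $q$ with $q\,\|\,s$ and $q\nmid w$.  Each
composition factor of $\Gamma$ either has prime order or has order
divisible by no prime in $\pi$.  So $\Gamma$ is $\pi$-separable, and it has
a Hall $\pi$-subgroup $K$.  As $|K|$ is squarefree, both $K'$ and $K/K'$
are cyclic.  Thus, there are $\sigma_1,\sigma_2\in K$ such that every
$q\in\pi$ divides the order of one of them.

If $p^2\mid s$, the order of $\sigma_i$ is coprime to $p$, so by Maschke's
theorem $U_p$ is a direct sum of irreducible
$\langle\sigma_i\rangle$-modules.  Let $M_i$ be the product of $|X|-1$ over
all of these summands $X$, for all such $p$.  Then (iii) holds.  On an
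irreducible summand $X$, the element $\sigma_i$ acts as multiplication by
a nonzero element of the field with $|X|$ elements.  Hence
\begin{equation}
\label{eq:trivial}
\sigma_i^{M_i}\hbox{ acts trivially on $U_p$ whenever $p^2\mid s$.}
\end{equation}

It remains to prove (iv).  Suppose that it fails, and let $q>c_0\log x$ be
the largest prime factor of $s$ not in $\Pc(wfuM_1M_2)$.  Then $q>3$, and
by \eqref{eq:known} we have $q\in\pi$ and $q\nmid b$.  The maximality of
$q$ gives
\begin{equation}
\label{eq:max}
q\nmid p-1\quad\hbox{for all primes }p\mid s.
\end{equation}
Choose $i$ so that $\langle\sigma_i\rangle$ has a subgroup $Q$ of order
$q$.  This is a Sylow subgroup of $\Gamma$.  We claim that $Q$ centralizes
the generalized Fitting subgroup $F^*(\Gamma)$.  Recall that this is the
product of the groups $O_p(\Gamma)$ and the layer $E$, where $E$ is
perfect and $E/Z(E)=T_1\times\dots\times T_j$, with $j\ge0$ and the $T_l$
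nonabelian composition factors of $\Gamma$.

If $p\,\|\,s$, then $|O_p(\Gamma)|\le p$, and $Q$ centralizes $O_p(\Gamma)$
by \eqref{eq:max}.  Next suppose that $p^2\mid s$.  Since $q\nmid M_i$, we
have $Q\le\langle\sigma_i^{M_i}\rangle$, so $Q$ acts trivially on $U_p$ by
\eqref{eq:trivial}.  By a theorem of Burnside, an automorphism of a
$p$-group that has order coprime to $p$ and is trivial on the Frattini
quotient is the identity.  So again $Q$ centralizes $O_p(\Gamma)$.

As for $E$, the group $Q$ permutes $T_1,\dots,T_j$, and $60^j\le x$ gives
$j<q$.  So $Q$ normalizes each $T_l$.  We have $q\nmid|T_l|$, since
$q\nmid w$, and $q>|\Out T_l|$, by the choice of $c_0$.  Thus,
$q\nmid|\Aut T_l|$, and $Q$ acts trivially on $E/Z(E)$.  For $\alpha\in Q$,
the map $y\mapsto y^{-1}\alpha y\alpha^{-1}$ is then a homomorphism from
the perfect group $E$ to its center, so it is trivial.  This proves the
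claim.

The subgroup $F^*(\Gamma)$ contains its centralizer in $\Gamma$; see
\cite[Chapter 9]{I}.  So $Q$ is the Sylow $q$-subgroup of the abelian
normal subgroup $Z(F^*(\Gamma))$, and hence $Q$ is normal in $\Gamma$.
Since $q\nmid b$, Lemma~\ref{lem:normal} supplies a prime $p\mid|H|$ with
$q\mid p-1$.  But $p\mid s$ by Proposition~\ref{prop:split}, contrary to
\eqref{eq:max}.
\end{proof}

\begin{theorem}
\label{thm:R}
As $x\to\infty$, we have $R(x)=x^{1/2+o(1)}$.
\end{theorem}
\begin{proof}
We count the possible data in Proposition~\ref{prop:data}.  By (i) and
\eqref{eq:W}, the number of triples $w,f,u$ is at most
\[
\sum_{w\in\Wc}\,\sum_{f\le x}\Big(\frac x{wf\varphi(f)}\Big)^{1/2}
\ll x^{1/2}\sum_{f\le x}\frac1{\varphi(f)}\ll x^{1/2}\log x.
\]
Fix a triple.  Since $wfu\le x$, part (ii) and Lemma~\ref{lem:pratt} leave
at most $x^{o(1)}$ choices for $v$.  By \eqref{eq:M} there are then at most
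$x^{o(1)}$ choices for $M_1,M_2$.  Now $wfuM_1M_2\le x^3$, so by (iv) the
prime factors of $s$ lie in a known set of at most $(9+c_0)\log x$ primes.
A second use of Lemma~\ref{lem:pratt} leaves at most $x^{o(1)}$ choices for
$s$, which proves the upper bound.

For the lower bound, note that $C_{k^2}$ is reduced and has $k\varphi(k)$
automorphisms.  These numbers are distinct.  Indeed, if $p$ is the largest
prime factor of $k$ and $p^e\,\|\,k$, then $p$ is the largest prime factor
of $k\varphi(k)$ and $p^{2e-1}\,\|\,k\varphi(k)$.  So we can recover $p^e$,
divide by $p^e\varphi(p^e)$, and repeat.  Hence
$R(x)\ge\lfloor\sqrt x\rfloor$.
\end{proof}

\begin{remark}
The count remains $x^{1/2+o(1)}$ if we allow only groups with trivial
center.  Such groups are reduced, and for odd $k\ge3$ the dihedral group of
order $2k$ has trivial center and $k\varphi(k)$ automorphisms.
\end{remark}

\section{The distribution of $\Ac$}

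All that we shall need from Theorem~\ref{thm:R} is the bound
$R(x)\ll x^{3/5}$.  By partial summation it gives
\begin{equation}
\label{eq:tail}
\sum_{s\in\Rc,\ s\ge y}\frac1s\ll y^{-2/5}\quad\hbox{for }y\ge1.
\end{equation}

\begin{theorem}
\label{thm:A}
We have $A(x)\asymp V(x)$.  In particular, $\Ac$ has asymptotic density
$0$, and \eqref{eq:ford} holds with $A(x)$ in place of $V(x)$.
\end{theorem}
\begin{proof}
Let $A(x,y)$ be the number of $n\le x$ that can be written as
$s\varphi(m)$ with $s\in\Rc$ and $s\ge y$.  The function $g(t)$ is
increasing for large $t$, so \eqref{eq:ford} implies that
$V(x/s)\ll V(x)/s$, uniformly for $x$ large and $1\le s\le\sqrt x$.
For larger $s$ we use $V(x/s)\le x/s$.  Thus, by \eqref{eq:tail},
\begin{equation}
\label{eq:Axy}
A(x,y)\le\sum_{s\in\Rc,\ s\ge y}V(x/s)\ll y^{-2/5}V(x)+x^{4/5}.
\end{equation}
Proposition~\ref{prop:split} gives $A(x)\le A(x,1)$, so $A(x)\ll V(x)$.
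The inequality $A(x)\ge V(x)$ comes from the cyclic groups.
\end{proof}

The estimate \eqref{eq:Axy} also tells us what the solutions of $a(G)=n$
usually look like.

\begin{theorem}
\label{thm:typical}
For each $\epsilon>0$ there is a number $B$ with the following property.
If $x$ is large, then for all but at most $\epsilon A(x)$ of the members
$n\le x$ of $\Ac$, there are at most $B$ groups with exactly $n$
automorphisms, up to isomorphism, and each is the direct product of a
cyclic group and a group of order at most $B$.
\end{theorem}
\begin{proof}
By \eqref{eq:Axy} we can fix $y$ so that $A(x,y)\le\frac12\epsilon V(x)$
for all large $x$.  By the Ledermann--Neumann theorem there are only
finitely many groups $H$ with $a(H)<y$, say $h$ of them.

Ford \cite[Theorem 3]{F} proved that the proportion of the totients up to
$x$ having more than $N$ preimages under $\varphi$ tends to $0$ as
$N\to\infty$, uniformly in $x$.  Fix $N$ so that this proportion is at most
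$\epsilon/(2y)$.  Discard the numbers counted by $A(x,y)$, and also the
products of an integer below $y$ with a totient up to $x$ having more than
$N$ preimages.  We lose at most $\epsilon V(x)\le\epsilon A(x)$ numbers.

If $n\le x$ survives and $a(G)=n$, write $G=H\times C_m$ as in
Proposition~\ref{prop:split}.  Then $a(H)<y$, so $H$ is one of our $h$
groups.  Once $H$ is chosen, $\varphi(m)$ is determined, and there are at
most $N$ choices for $m$.  So it suffices to take $B$ larger than $hN$ and
than the orders of the $h$ groups.
\end{proof}

We next show that the implied constant in Theorem~\ref{thm:A} cannot be
taken close to $1$.  Given a totient $d$, an integer $N$ is called
{\it convenient} for $d$ if the solutions $k$ of $\varphi(k)=d\varphi(N)$
are precisely the numbers $k_0N$ with $\varphi(k_0)=d$.  We use the
following result, which comes from the proof of \cite[Theorem 2]{F} and is
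recorded by Pollack, Pomerance, and Trevi\~no \cite[Section 4]{PPT}.

\begin{proposition}
\label{prop:conv}
Fix a totient $d$.  For large $x$, there are $\gg_dV(x)$ integers $N$ that
are convenient for $d$ and have $d\varphi(N)\le x$.
\end{proposition}

\begin{theorem}
\label{thm:non}
For large $x$, we have $A(x)-V(x)\gg V(x)$.
\end{theorem}
\begin{proof}
Recall that $3^7\in\Ac$; see \cite{HM}.  The only odd totient is $1$, so by
Proposition~\ref{prop:split} there is a reduced group $H$ with $a(H)=3^7$,
and $H$ is a $3$-group.  Let $d=2\cdot3^7=\varphi(2\cdot3^8)$, and let $N$
be convenient for $d$.  Then
$\varphi(2\cdot3^8N)=\varphi(2\cdot3^8)\varphi(N)$, which forces
$\gcd(N,6)=1$.  Thus,
\[
n:=3^7\varphi(N)=a(H\times C_N)\in\Ac.
\]
Different convenient numbers $N$ give different numbers $n$, since the
least preimage of $2n$ is $N$ times the least preimage of $d$.

Suppose that $n=\varphi(k)$.  Replacing $k$ with $2k$ if $k$ is odd, we may
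assume that $k$ is even.  Then $\varphi(2k)=2n=d\varphi(N)$, so $2k=k_0N$
with $\varphi(k_0)=d$.  As $N$ is odd, we have $4\mid k_0$, and so
$\varphi(k_0/2)=d/2=3^7$.  This is impossible, so $n\notin\Vc$.  The
theorem now follows from Proposition~\ref{prop:conv}.
\end{proof}

\subsection{The members not divisible by 4}
If $s\varphi(m)$ is odd, then $\varphi(m)=1$.  So the odd members of $\Ac$
all lie in $\Rc$.  By Theorem~\ref{thm:R} there are at most $x^{1/2+o(1)}$
of them up to $x$, and the sum
\[
\kappa=\sum_{s\in\Ac,\ s\text{ odd}}\frac1s=1+\frac1{3^7}+\cdots
\]
converges.

\begin{theorem}
\label{thm:mod4}
As $x\to\infty$, the number of $n\le x$ with $n\in\Ac$ and $4\nmid n$ is
\[
\Big(\frac\kappa2+o(1)\Big)\frac x{\log x}.
\]
\end{theorem}
\begin{remark}
The corresponding count for $\Vc$ has $1$ in place of $\kappa$.
\end{remark}
\begin{proof}
We may ignore the members of $\Rc$.  Any other $n\in\Ac$ with $4\nmid n$ is
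$s\varphi(m)$, with $s\in\Rc$ odd, $m$ squarefree, and
$\varphi(m)\equiv2\pmod4$.  That is, $n=s(p-1)$ for a prime
$p\equiv3\pmod4$.  Conversely, if $s=a(H)$ is odd, then $s(p-1)\in\Ac$ for
all primes $p\nmid|H|$.

Fix a large number $y$.  By Chebyshev's estimate and \eqref{eq:tail}, the
number of $n\le x$ arising from some $s\ge y$ is
$O(y^{-2/5}x/\log x+x^{4/5})$.  By the prime number theorem for residue
classes, each odd $s\in\Rc$ with $s<y$ gives $(1+o(1))x/(2s\log x)$ values
of $n$.

It remains to bound the overlaps.  Suppose that $s(p-1)=s'(p'-1)\le x$,
where $s\ne s'$ and $s,s'<y$.  Write $s/s'=j/j'$ in lowest terms.  Then
$p=j't+1$ and $p'=jt+1$ for some $t\le x$.  Since $j\ne j'$, Brun's sieve
(see \cite[Chapter 2]{HR}) shows that there are $O_y(x/(\log x)^2)$ such
$t$.  We finish by letting first $x$ and then $y$ tend to infinity.
\end{proof}

\subsection{Further problems}

Theorems~\ref{thm:A} and \ref{thm:non} say that
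\[
1<\liminf_{x\to\infty}\frac{A(x)}{V(x)}
\le\limsup_{x\to\infty}\frac{A(x)}{V(x)}<\infty.
\]
We expect that the ratio has a limit, but we have not proved this.  By
\eqref{eq:Axy}, it would be enough to treat the groups $H\times C_m$ with
$H$ in a fixed finite list, and that is a question about Euler's function
alone.

Our bound for the odd members of $\Ac$ is unlikely to be sharp.  The
exponent $\frac12$ in Theorem~\ref{thm:R} is attained by groups with normal
abelian Sylow subgroups of odd order, and by Lemma~\ref{lem:power} such a
subgroup makes $a(G)$ even.  In the other direction, Curran's groups of
order $p^5$ in \cite{C} show that $p^6$ can be in $\Ac$.  Is the number of
odd members of $\Ac$ up to $x$ equal to $x^{1/6+o(1)}$?

Finally, the classification of the finite simple groups entered only
through \eqref{eq:W} and the constant $c_0$.  One might try to prove
Theorem~\ref{thm:A} without it.  For this, the bound
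$R(x)\ll x/(\log x)^2$ would already suffice.

\end{document}
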